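\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gend}{G_{\mathrm{end}}}

\begin{document}

\title{Short proofs for colorability saturation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players, Maxi and Mini, alternately add edges to an initially empty graph on $n$ vertices. The graph has to stay $k$-colorable, and play continues for as long as possible. Maxi wants the final graph to have many edges and Mini wants it to have few. The number of edges under optimal play is the score $s(n,\chi_{>k})$.

Keusch proved almost matching lower and upper bounds on this score and showed that $s(n,\chi_{>4})=n^2/3+O(n)$. We give short, self-contained proofs of all three results. A player keeps a digraph of bounded out-degree, with one spare arc for each edge that she still wants, and answers her opponent by following a directed path to a spare arc. The method also improves the lower bound for every even $k\ge4$, and the result for four colors is a special case of this improvement.
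\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathcal P$ be a monotone increasing graph property. A graph is \emph{saturated} for $\mathcal P$ if it is edge-maximal among the graphs on its vertex set that do not have $\mathcal P$. Extremal graph theory asks how dense and how sparse such a graph can be. In the \emph{saturation game}, two players pursue these two extremes on the same graph. Beginning with $n$ isolated vertices, Maxi and Mini alternately add an edge without creating $\mathcal P$, until the graph is saturated. Maxi tries to maximize the final number of edges and Mini tries to minimize it. The outcome of optimal play is the \emph{score} $s(n,\mathcal P)$. Everything we prove holds for either choice of the first player.

The best-known instance is the triangle-free game, studied by F\"uredi, Reimer, and Seress \cite{FRS}. Games for connectivity, matchings, and other properties are treated by Carraher, Kinnersley, Reiniger, and West \cite{CKRW} and by Hefetz, Krivelevich, Naor, and Stojakovi\'c \cite{HKNS}.

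Our subject is the property $\chi_{>k}$ of not being $k$-colorable. For two colors the score is $\lfloor n^2/4\rfloor$, see \cite{CKRW,HKNS}. Hefetz et al.\ \cite{HKNS} showed that $s(n,\chi_{>3})\le 21n^2/64+O(n)$, and that $s(n,\chi_{>k})\ge(1-C\log k/k)\binom n2$ for an absolute constant $C$ and large $n$. The best general bounds that we know of are the following two theorems of Keusch \cite{Keusch}.

\begin{theorem}[Theorem~1.2 in \cite{Keusch}]\label{thm:lower}
For all $n>k\ge3$,
\[
s(n,\chi_{>k})\ge\binom n2\Big(1-\frac1{\lceil k/2\rceil}\Big)\ge\binom n2\Big(1-\frac2k\Big).
\]
\end{theorem}

\begin{theorem}[Theorem~1.3 in \cite{Keusch}]\label{thm:upper}
For all $n>k\ge4$,
\[
s(n,\chi_{>k})\le\binom n2\Big(1-\frac1{k-\lfloor(k-1)/3\rfloor}\Big)+n\le\binom n2\Big(1-\frac3{2k+3}\Big)+n.
\]
\end{theorem}

The purpose of this paper is to give simple proofs of both. By a separate argument, Keusch also obtained $s(n,\chi_{>4})=n^2/3+O(n)$ \cite[Theorem~1.4]{Keusch}. We derive this from a bound that strengthens Theorem~\ref{thm:lower} whenever $k$ is even.

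\begin{theorem}\label{thm:even}
For all $n>k\ge2$,
\[
s(n,\chi_{>k})\ge\binom n2\Big(1-\frac1{\lfloor k/2\rfloor+1}\Big).
\]
In particular, by Theorem~\ref{thm:upper}, we have $\frac{n(n-1)}3\le s(n,\chi_{>4})\le\frac{n(n-1)}3+n$ for all $n\ge5$.
\end{theorem}

The goals of the players are taken from \cite{Keusch}: Maxi covers the vertices by disjoint cliques, and Mini creates vertices of degree $n-1$, which she selects during play. So is the principle of keeping the unfinished part of the graph sparse. The difficulty lies in reaching these goals. Keusch compares two potential functions on all vertex subsets, proves an intersection lemma for the subsets on which the opponent is ahead, and runs an induction with four invariants for each player. For four colors he uses three further clique-building lemmas and an optimization.

We instead reserve room for all desired edges in advance, as spare arcs in a digraph of bounded out-degree. When the opponent adds an edge, we search the digraph from one of its ends. If the search finds a spare arc, this arc names our reply. If not, we contract everything that the search has reached. No potential functions or families of subsets are needed. Moreover, the graph stays colorable even with \emph{all} desired edges added, which shows at once that our moves are legal and that the game does not end too early.

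The two tools behind this are classical, and we prove what we use. Reversing a directed path is the standard way to handle orientations with bounded out-degree, a subject going back to Hakimi \cite{Hakimi}. We use it as in the pebble game algorithms of Jacobs and Hendrickson \cite{JH} and of Lee and Streinu \cite{LS}; in the terminology of \cite{LS}, our digraphs are $(d,0)$-sparse, and $(d,1)$-sparse in Section~\ref{sec:four}. Permuting colors across a small edge cut is the usual proof of Dirac's theorem on the edge-connectivity of critical graphs \cite{Dirac}. A precursor of our search appears in the three color strategy of \cite{HKNS}, where Mini replies in a component that her opponent has just touched.

Section~\ref{sec:prelim} sets up the digraph and its two basic properties. Theorems~\ref{thm:lower}, \ref{thm:upper}, and~\ref{thm:even} are then proved in Sections~\ref{sec:lower}, \ref{sec:upper}, and~\ref{sec:four}, and Section~\ref{sec:conclusion} discusses what remains open.

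\section{Preliminaries}\label{sec:prelim}

The game is played on a set $V$ of $n>k$ vertices. We write $G$ for the current graph and $\Gend$ for the final one. A new edge is \emph{legal} if adding it keeps $G$ $k$-colorable. The graph $\Gend$ has a proper coloring that uses all $k$ colors, so by saturation it is complete $k$-partite with $k$ non-empty classes.

Let $d\ge1$ be an integer. A \emph{$d$-chart} of a graph $F$ consists of a partition of $V(F)$ into \emph{cells} and a digraph whose nodes are the cells, subject to two conditions.
\begin{itemize}
\item Each edge of $F$ between two different cells is represented by its own arc, which joins these cells in one direction or the other.
\item Each cell has out-degree at most $d$.
\end{itemize}
The digraph may have further arcs that represent no edge. These are called \emph{spare}. Parallel arcs and loops are allowed, and a loop contributes one to the out-degree. A set of cells \emph{spans} an arc if it contains both ends of the arc. A cell is \emph{low} if its out-degree is less than $d$. When speaking about the digraph, we let a vertex stand for the cell that currently contains it. All paths are directed and may have length zero.

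Our first lemma says that a chart reduces colorability to the cells.

\begin{lemma}\label{lem:color}
Let $q\ge2d+1$. If $F$ has a $d$-chart in which every cell induces a $q$-colorable subgraph, then $F$ is $q$-colorable.
\end{lemma}

\begin{proof}
We show by induction on $p$ that the union of any $p$ cells is $q$-colorable. Any $p\ge1$ cells span at most $dp<qp/2$ arcs. Hence one of them, say $X$, sends fewer than $q$ edges to the others. Color $X$ and the union of the others separately, both with colors from $\mathbb Z_q$. Now add a constant to all colors on $X$. Each edge from $X$ to the others rules out one constant, so some constant gives a proper coloring.
\end{proof}

The second lemma says that a new edge costs at most one spare arc.

\begin{lemma}\label{lem:update}
A $d$-chart of $F$ can be turned into a $d$-chart of $F+uv$ by reversing some arcs, adding an arc for $uv$ if one is needed, and performing at most one of the following operations:
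\begin{enumerate}
\item[(a)] deleting one spare arc;
\item[(b)] merging a set of cells that spans no spare arc into a single cell, and dropping the arcs that it spans.
\end{enumerate}
\end{lemma}

\begin{proof}
There are two steps.

\emph{Release.} Let $R$ be the set of cells reachable from $u$. If $R$ spans a spare arc, delete one such arc. Its tail becomes low and is still reachable from $u$. Otherwise merge $R$. No arc leaves $R$, so the new cell has out-degree zero. In both cases there is now a path from $u$ to a low cell.

\emph{Insert.} If $u$ and $v$ lie in the same cell, do nothing. Otherwise reverse a path from $u$ to a low cell and add the arc $u\to v$. In total, this raises the out-degree of that low cell by one and changes no other out-degree.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Maxi wants to cover $V$ by few cliques, since then no class of $\Gend$ can be large. In fact she can build any prescribed graph of small maximum degree.

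\begin{lemma}\label{lem:target}
Let $d\ge1$ and $k\ge2d+1$, and let $H$ be a graph on $V$ with maximum degree at most $d$. Then Maxi can ensure that $H\subseteq\Gend$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=\lceil k/2\rceil$ and $d=m-1$. Apply Lemma~\ref{lem:target} to a graph $H$ consisting of $\lceil n/m\rceil$ disjoint cliques of size at most $m$ that cover $V$. A class of $\Gend$ meets each clique at most once. Thus every vertex has at most $\lceil n/m\rceil-1\le(n-1)/m$ non-neighbors, and
\begin{equation}\label{eq:count}
|E(\Gend)|\ge\binom n2-\frac{n(n-1)}{2m}=\binom n2\Big(1-\frac1m\Big).
\end{equation}
The second inequality of the theorem holds because $m\ge k/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Call an edge of $H$ \emph{pending} if it has not been played. Maxi keeps a $d$-chart of $G\cup H$ with the following properties.
\begin{enumerate}
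\item[(I1)] The spare arcs correspond one-to-one to the pending edges. The spare arc of $xy$ joins the cells of $x$ and $y$.
\item[(I2)] No pending edge lies inside a cell.
\end{enumerate}
At the start all cells are single vertices, and each edge of $H$ receives two opposite arcs, one of which is spare. The out-degrees are then the degrees in $H$. Whenever either player plays a pending edge, its spare arc is deleted, if it is still present. As long as there are pending edges, Maxi moves as follows.
\begin{enumerate}
\item[(S1)] If Mini has just played an edge outside $H$, update the chart by Lemma~\ref{lem:update}. If this deletes a spare arc, play the corresponding pending edge.
\item[(S2)] If (S1) prescribes no edge, play any pending edge.
\end{enumerate}

Property (I1) is disturbed only by operation (a), and Maxi's reply restores it. Property (I2) holds at all times, because by (I1) a set merged in operation (b) contains no pending edge.

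By (I2), the graphs $G\cup H$ and $G$ agree on each cell, and $G$ is $k$-colorable by the rules of the game. Lemma~\ref{lem:color} therefore shows that $G\cup H$ is $k$-colorable at the start and after every move. So every pending edge is legal. Hence Maxi can follow her strategy, and the game cannot end while an edge is pending.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Mini wants vertices of degree $n-1$, since each of them uses up a whole color class.

\begin{lemma}\label{lem:stars}
Let $\ell\ge1$ and $k\ge3\ell+1$. Then Mini can ensure that at least $\ell$ vertices have degree $n-1$ in $\Gend$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\ell=\lfloor(k-1)/3\rfloor$ and $c=k-\ell$. By Lemma~\ref{lem:stars}, Mini can force $\ell$ classes of size one. The other $n-\ell$ vertices lie in $c$ classes, so by convexity the number of non-edges of $\Gend$ is at least
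\[
\frac{(n-\ell)^2}{2c}-\frac{n-\ell}2=\frac{(n-\ell)(n-k)}{2c}\ge\frac{n^2-(k+\ell)n}{2c}\ge\frac1c\binom n2-n.
\]
The last step uses $k+\ell\le2c$. The second inequality of the theorem holds because $c\le(2k+3)/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Mini collects the future vertices of degree $n-1$ in a clique $S$, which is initially empty. At the start and after every move she applies the following rule.
\begin{enumerate}
\item[(U)] While $|S|<\ell$ and some vertex outside $S$ is adjacent to all of $S$, add one such vertex to $S$.
\end{enumerate}
This time the \emph{pending} edges are the unplayed edges between $S$ and $V\setminus S$. For $v\notin S$ put $r(v)=\ell-|N_G(v)\cap S|$. This number never increases. Once (U) has been applied,
\begin{equation}\label{eq:pending}
\text{every }v\notin S\text{ with }r(v)>0\text{ lies on a pending edge.}
\end{equation}
This is clear if $|S|=\ell$, and otherwise it holds because (U) has stopped. If no edge is pending, then $r$ vanishes on the non-empty set $V\setminus S$, so $S$ consists of $\ell$ vertices of degree $n-1$ and Mini is done.

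Until then she keeps an $\ell$-chart of $G-S$ with the following properties.
\begin{enumerate}
\item[(I1$'$)] The spare arcs are loops. Each $v\notin S$ owns $r(v)$ of them, placed at its cell.
\item[(I2$'$)] Each $v\notin S$ with $r(v)>0$ forms a cell by itself.
\end{enumerate}
At the start every vertex is a cell with $\ell$ loops. When $r(v)$ drops, any surplus loops of $v$ are deleted. A vertex about to enter $S$ has $r(v)>0$, so it is a cell by itself, and we remove this cell with all its arcs. Mini moves as follows.
\begin{enumerate}
\item[(S1$'$)] If Maxi has just played an edge with both ends outside $S$, update the chart by Lemma~\ref{lem:update}. If this deletes a loop owned by $w$, play a pending edge at $w$, which exists by \eqref{eq:pending}.
\item[(S2$'$)] If (S1$'$) prescribes no edge, play any pending edge.
\end{enumerate}

Again (I1$'$) is disturbed only by operation (a) and is restored by the reply. Property (I2$'$) holds at all times, because operation (b) merges only vertices with $r(v)=0$.

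By (I2$'$), a cell with more than one vertex is completely joined to a clique of size $\ell$. As $G$ is $k$-colorable, every cell is therefore $(k-\ell)$-colorable. Since $k-\ell\ge2\ell+1$, Lemma~\ref{lem:color} gives a $(k-\ell)$-coloring of $G-S$. Giving each vertex of $S$ a new color of its own shows that every pending edge is legal. Hence Mini can follow her strategy, and the game cannot end while an edge is pending.
\end{proof}

\section{The Four Color Game}\label{sec:four}

To match Theorem~\ref{thm:upper} for $k=4$, Maxi would like to cover $V$ by triangles, and Lemma~\ref{lem:target} needs five colors for that. We now save one color, for cliques of every size. As in the four color strategy of \cite{Keusch}, Maxi chooses her cliques where Mini plays.

\begin{lemma}\label{lem:cliques}
Let $d\ge1$ and $k\ge2d$. Then Maxi can ensure that $V$ is covered by $\lceil n/(d+1)\rceil$ disjoint cliques of $\Gend$.
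\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Take $d=\lfloor k/2\rfloor$ in Lemma~\ref{lem:cliques} and count as in \eqref{eq:count} with $m=d+1$.
\end{proof}

The saving comes from performing the two steps of Lemma~\ref{lem:update} in the opposite order. Call a chart \emph{drained} if every cell has a path to a low cell. Deleting a spare arc keeps a chart drained, since any path through this arc can stop at its tail, which has become low.

\begin{lemma}\label{lem:drained}
For drained charts, Lemma~\ref{lem:color} holds already for $q\ge2d$, and the new chart in Lemma~\ref{lem:update} can be chosen to be drained as well.
\end{lemma}

\begin{proof}
In a drained chart, every set of $p\ge1$ cells contains a low cell or has an arc leaving it. So it spans at most $dp-1<qp/2$ arcs, which is all that the proof of Lemma~\ref{lem:color} requires.

For the second claim, $u$ already has a path to a low cell, so we may apply \emph{Insert} first. Afterwards every cell has a path to a low cell or to $u$: follow its old path to a low cell, and on meeting the reversed path, continue along the latter to $u$. Now apply \emph{Release}. A path affected by this step can stop at the tail of the deleted arc or at the merged cell, and that cell is low. As $u$ also has a path to a low cell after this step, the chart is drained.
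\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cliques}]
Maxi forms disjoint \emph{blocks} of vertices during the game. Let $H$ consist of all pairs inside the blocks formed so far. Vertices in no block are \emph{fresh}; they are isolated in $G$ and form single cells without arcs. Maxi plays as in Lemma~\ref{lem:target}, with the same properties (I1) and (I2), and uses Lemma~\ref{lem:drained} to keep her chart of $G\cup H$ drained. There are two changes.

First, if no edge is pending at her turn and at least two vertices are fresh, she joins two of them. This is legal because they are isolated.

Second, when either player plays an edge $uv$ with $u$ fresh, the following replaces (S1). Maxi forms a block $Q$ of $d+1$ fresh vertices, or of all of them if fewer remain. She includes $u$, and also $v$ if $v$ is fresh. Each pair in $Q$ receives two opposite arcs, one of them spare, where the spare arcs at $u$ point away from $u$.
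\begin{itemize}
\item If $v\in Q$, she deletes the spare arc $u\to v$. This makes $u$ low.
\item If $v\notin Q$, then Mini played the edge. Maxi adds the arc $u\to v$ to represent it. Unless $Q=\{u\}$, she also deletes a spare arc $u\to w$ and replies with the edge $uw$.
\end{itemize}
In both cases all out-degrees are at most $d$, property (I2) holds, and (I1) holds after the prescribed reply, if there is one. The chart is still drained. Indeed, the paths starting outside $Q$ are unaffected, every vertex of $Q\setminus\{u\}$ has an arc to $u$, and $u$ is low or has an arc leaving $Q$.

By (I2) and Lemma~\ref{lem:drained}, the graph $G\cup H$ is $k$-colorable after every move, so all pending edges are legal. Play therefore continues until no edge is pending and at most one vertex is fresh. Count such a vertex as a final block. Then the blocks are cliques that partition $V$, and all but the last have $d+1$ vertices.
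\end{proof}

\begin{remark}
For $k=4$ and $n=3t\ge6$, the two strategies determine the score exactly. By Lemma~\ref{lem:cliques}, Maxi can keep all four classes of size at most $t$. As the classes are non-empty, convexity shows that her worst outcome has class sizes $(t,t,t-1,1)$. By Lemma~\ref{lem:stars}, Mini can force a class of size one, and then her worst outcome has the same class sizes. Hence $s(n,\chi_{>4})=(n^2+n)/3-1$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

The strategies are explicit: each update of a chart takes at most two searches in a digraph with at most $kn$ arcs. They also make no use of the opponent's objective, so Lemmas~\ref{lem:target}, \ref{lem:stars}, and~\ref{lem:cliques} hold for either player.

For large $k$ and much larger $n$, the proportion of non-edges in $\Gend$ under optimal play lies between $(3/2-o(1))/k$ and $2/k$. Theorem~\ref{thm:even} does not change these two constants, and Keusch's problem of finding the correct one remains open. To our knowledge, the leading term of the score is still unknown for $k=3$ and for every fixed $k\ge5$.

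\begin{thebibliography}{9}

\bibitem{CKRW}
J.~M. Carraher, W.~B. Kinnersley, B.~Reiniger, and D.~B. West.
\newblock The game saturation number of a graph.
\newblock {\em Journal of Graph Theory}, 85(2):481--495, 2017.

\bibitem{Dirac}
G.~A. Dirac.
\newblock The structure of $k$-chromatic graphs.
\newblock {\em Fundamenta Mathematicae}, 40:42--55, 1953.

\bibitem{FRS}
Z.~F\"uredi, D.~Reimer, and \'A.~Seress.
\newblock Hajnal's triangle-free game and extremal graph problems.
\newblock {\em Congressus Numerantium}, 82:123--128, 1991.

\bibitem{Hakimi}
S.~L. Hakimi.
\newblock On the degrees of the vertices of a directed graph.
\newblock {\em Journal of the Franklin Institute}, 279(4):290--308, 1965.

\bibitem{HKNS}
D.~Hefetz, M.~Krivelevich, A.~Naor, and M.~Stojakovi\'c.
\newblock On saturation games.
\newblock {\em European Journal of Combinatorics}, 51:315--335, 2016.

\bibitem{JH}
D.~J. Jacobs and B.~Hendrickson.
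\newblock An algorithm for two-dimensional rigidity percolation: the pebble game.
\newblock {\em Journal of Computational Physics}, 137(2):346--365, 1997.

\bibitem{Keusch}
R.~Keusch.
\newblock Colorability saturation games.
\newblock Preprint, arXiv:1606.09099, 2016.

\bibitem{LS}
A.~Lee and I.~Streinu.
\newblock Pebble game algorithms and sparse graphs.
\newblock {\em Discrete Mathematics}, 308(8):1425--1437, 2008.

\end{thebibliography}

\end{document}
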